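\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{iconj}[ithm]{Conjecture}
\newtheorem{icor}[ithm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\loc}{loc}
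\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Twists of fixed order at Eisenstein primes]{On the non-vanishing of twists of fixed order of rational elliptic curves at Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve with a rational isogeny of odd prime degree $p$. We show that for every multiple $d$ of $p$ there are infinitely many Dirichlet characters $\chi$ of order $d$ with $L(E,\chi,1)\neq0$, provided that Kato's main conjecture holds at the augmentation ideal. This applies to curves of arbitrary rank with good reduction at $p$, including those with a rational point of order $p$. We deduce that every elliptic curve over $\Q$ with $L(E,1)\neq 0$ has infinitely many non-vanishing twists of each order that is not a power of $2$.
\end{abstract}
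\maketitle

\section*{Introduction}

\subsection{Statement of the main results}

Let $E/\Q$ be an elliptic curve of conductor $N$. The heuristics of David--Fearnley--Kisilevsky \cite{DFK04,DFK07} predict that $L(E,\chi,1)\neq0$ for almost all Dirichlet characters $\chi$ of a given odd prime order. The following much weaker statement is open in general, already for cubic characters.

\begin{iconj}\label{conj:A}
For every $d\geqslant2$ there are infinitely many primitive Dirichlet characters $\chi$ of order $d$ such that $L(E,\chi,1)\neq0$.
\end{iconj}

For odd $d$, the known cases come from congruences modulo a prime $p\mid d$ (see \S\ref{subsec:previous}). They require a supply of primes $\ell$ with
\begin{equation}\label{eq:orderly}
\ell\equiv1\pmod p,\qquad p\nmid\#E(\F_\ell).
\end{equation}
There are no such primes when the semisimplification of $E[p]$ is a sum of powers of the mod $p$ cyclotomic character $\omega$, for instance when $E$ has a rational point of order $p$. In positive rank they also require the mod $p$ Kurihara conjecture.

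Call an odd prime $p$ \emph{Eisenstein} if $E[p]$ is a reducible $G_\Q$-module; we make no assumption on the reduction of $E$ at $p$. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$, put $\Lambda=\Z_p[[\Gamma]]$, and let $\mathfrak P\subset\Lambda$ be the augmentation ideal. Let $\bH^1$ and $\bH^2$ be the Iwasawa cohomology groups of $V_pE$ over $\Q_\infty$, and $\mathbf Z\subset\bH^1$ the module of zeta elements, as in \cite[\S12]{Kato}. Our only hypothesis is the following consequence of Kato's main conjecture:
\begin{equation}\label{eq:kato}
\mathrm{length}_{\Lambda_{\mathfrak P}}(\bH^2_{\mathfrak P})=\mathrm{length}_{\Lambda_{\mathfrak P}}\bigl((\bH^1/\mathbf Z)_{\mathfrak P}\bigr).\tag{Kato}
\end{equation}

\begin{ithm}\label{thm:B}
Let $E/\Q$ be an elliptic curve and $p>2$ an Eisenstein prime at which \eqref{eq:kato} holds. Then Conjecture~\ref{conj:A} holds for $E$ and every $d$ divisible by $p$.
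\end{ithm}

The known cases of \eqref{eq:kato} then give the following.

\begin{icor}\label{cor:C}
Let $p>2$ be an Eisenstein prime for $E$, and assume one of the following:
\begin{enumerate}
\item[(i)] $L(E,1)\neq0$;
\item[(ii)] $\ord_{s=1}L(E,s)=1$ and $p^2\nmid N$;
\item[(iii)] $p\nmid N$.
\end{enumerate}
Then Conjecture~\ref{conj:A} holds for $E$ and every $d$ divisible by $p$. In particular, there are infinitely many cyclic extensions of $\Q$ of degree $p$ in which neither the rank nor the analytic rank of $E$ grows.
\end{icor}

In case (iii) there is no condition on the rank, the root number, the torsion subgroup or the Tamagawa numbers. At anomalous primes this case uses the preprint \cite{KY}. Case (i) uses only published results, and it settles the problem for all odd orders in analytic rank zero.

\begin{ithm}\label{thm:D}
Let $E/\Q$ be any elliptic curve with $L(E,1)\neq0$. Then Conjecture~\ref{conj:A} holds for $E$ and every $d$ that is not a power of $2$.
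\end{ithm}

We do not prove Conjecture~\ref{conj:A} in full. In positive rank we say nothing at non-Eisenstein primes, and in no case do we obtain a useful lower bound for the number of non-vanishing twists.

\subsection{Method of proof and outline of the paper}

In \S\ref{sec:an} we divide Kato's zeta elements by the determinant of Iwasawa cohomology. At an Eisenstein prime the quotient lies in an integral group ring, by the theorem of Ferrero--Washington. The Euler factors, which force the use of the primes \eqref{eq:orderly}, cancel in it. Let $\cU$ be the set of characters of order dividing $p$ at which the quotient is non-zero. For $\chi\in\cU$, the vanishing of the Bloch--Kato Selmer group implies $L(E,\chi,1)\neq0$. We know only two further things about $\cU$. It contains the trivial character, by \eqref{eq:kato}. It is also \emph{recurrent}: given $\chi\in\cU$ and an infinite sequence of characters, the twist of $\chi$ by some non-empty finite product of terms of the sequence lies in $\cU$.

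Our main task is to show that every such set contains a character with trivial Selmer group (Theorem~\ref{thm:alg}). We cannot choose which product lies in $\cU$, so we cannot decrease the Selmer rank by adding one prime at a time. Instead we construct sequences in which \emph{every product has the same effect on the Selmer group as its first factor} (Proposition~\ref{prop:seq}).

This construction concerns Galois modules of dimension one. To use it, we work in \S\ref{sec:alg} with a $\Z_p[\zeta_p]$-lattice in $V_pE\otimes\Q_p(\zeta_p)$ whose reduction is a direct sum of two characters. In general this lattice does not come from a curve isogenous to $E$. The descent is carried out in \S\ref{sec:descent}; for some lattices it leaves one class, which is removed by a second descent. In \S\ref{sec:proofs} we pass from order $p$ to order $d$ and deduce the results above.

\subsection{Examples}

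For integers $a,b$ prime to $3$, the curve $y^2+axy+by=x^3$ has good reduction at $3$ and a rational point of order $3$. By Corollary~\ref{cor:C} it has infinitely many non-vanishing cubic twists, whatever its rank. The same holds for the quintic twists of
\[
y^2+(1-t)xy-ty=x^3-tx^2,\qquad t\in\Z,\quad t\not\equiv0,3\pmod5.
\]
No prime $\ell$ of good reduction satisfies \eqref{eq:orderly} for any of these curves.

\subsection{Relation to previous works}\label{subsec:previous}

The case $d=2$ of Conjecture~\ref{conj:A} is classical; see \cite{FH}. Fearnley--Kisilevsky--Kuwata \cite{FKK} proved it when $L(E,1)\neq0$ and $d$ is a sufficiently large prime. Kriz--Nordentoft \cite{KN} introduced horizontal $p$-adic $L$-functions. With them they proved the conjecture, in a strong quantitative form, for $d\equiv2\pmod4$, for even $d$ if $E[2]$ is irreducible, and for $L(E,1)\neq0$ if the primes \eqref{eq:orderly} exist for some $p\mid d$. They also obtained results in positive rank from the mod $p$ Kurihara conjecture. Fischer--Nordentoft \cite{FN} extended the method to simultaneous non-vanishing, again using primes as in \eqref{eq:orderly}.

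The argument of \S\ref{sec:an} is the analogue for odd $p$ of one used for quadratic twists by OpenAI \cite{OA} and by Burungale--Tian \cite{BT}, whose formulation is close to ours. In those works the families of twists come from modular forms of weight $3/2$, and non-vanishing passes from the twists to $E$. Here it passes from $E$ to the twists, and the families have to be built by descent. The use of Ferrero--Washington at Eisenstein primes goes back to \cite{GV,CS}.

Comparing the Selmer groups of twists inside a single cohomology group is the method of Mazur--Rubin \cite{MR07,MR18}. Choosing a member of an isogeny class by its Tamagawa ratios, and varying a Cassels--Tate pairing through Frobenius elements in a governing field, are ideas found in the work of Smith \cite{Smi17,Smi25}.

\section{Analytic side}\label{sec:an}

Until \S\ref{sec:proofs}, $p$ is an odd Eisenstein prime for $E$. Put $V=V_pE$, and let $S$ be the set of primes dividing $Np$. For a finite set of primes $\Sigma$, let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Fix embeddings of $\overline\Q$ in $\mathbb C$ and $\overline\Q_p$, a primitive $p$-th root of unity $\zeta$, and an integer $C>1$ prime to $6p$ with $C\equiv1\pmod N$.

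Let $\cX\subset\Hom(G_\Q,\F_p)$ be the group of characters ramified only at primes $\ell\equiv1\pmod p$ not dividing $CN$. We write $\cX$ \emph{additively}, and let $\supp\chi$ be the set of primes at which $\chi$ ramifies. For $\chi\in\cX$, let $V_\chi$ be the twist of $V\otimes\Q_p(\zeta)$ by $\zeta^\chi$, and write $L(E,\chi,s)$ for $L(E,\zeta^\chi,s)$. Given $\xi_1,\xi_2,\ldots\in\cX$ and a finite set of indices $I$, put $\xi_I=\sum_{i\in I}\xi_i$. A subset $\cU\subset\cX$ is \emph{recurrent} if for every $\chi\in\cU$ and every infinite sequence $(\xi_i)$ in $\cX$ there is a finite $I\neq\emptyset$ with $\chi+\xi_I\in\cU$.

\subsection{Congruences in group rings}

\begin{lemma}\label{lem:diff}
Let $q$ be a prime, $G$ a finite abelian group, and $\theta\in\overline\Z_q[G]$. Let $\alpha_0,\dots,\alpha_k$ be characters of $G$ with $\alpha_i^{q^m}=1$ for $i\geqslant1$, and put $\alpha_I=\prod_{i\in I}\alpha_i$. Then
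\[
\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}(\alpha_0\alpha_I)(\theta)\equiv0\pmod{(1-\zeta_{q^m})^k}.
\]
\end{lemma}

\begin{proof}
For $\theta=g\in G$ the sum is $\alpha_0(g)\prod_{i\geqslant1}(1-\alpha_i(g))$.
\end{proof}

\subsection{Zeta elements}

Let $n$ be a square-free product of primes $\ell\equiv1\pmod p$ not dividing $CN$. Put $G_n=(\Z/n\Z)^\times\otimes\F_p$, $\Lambda_n=\Lambda[G_n]$ and $S_n=S\cup\{\ell\mid n\}$. Fix a $G_\Q$-stable lattice $T\subset V$ with $(T/pT)^{G_\Q}=0$ (one is exhibited in \S\ref{subsec:lattices}), and set
\[
\bH^i_n=\rH^i(G_{S_n},T\otimes\Lambda_n),
\]
where $G_\Q$ acts on $\Lambda_n$ through $\Gamma\times G_n$. For a character $\alpha$ of $G_n$, let $\bH^i_{n,\alpha}$ be the base change of $\bH_n^i$ to the principal ideal domain $\Lambda_\alpha=\Z_p[\alpha][[\Gamma]][1/p]$. Put $Q=(\gamma-\kappa(\gamma))(\gamma-\kappa(\gamma)^{-1})$, where $\gamma$ generates $\Gamma$ and $\kappa:\Gamma\to1+p\Z_p$ is the cyclotomic character. Note that $Q\notin\mathfrak P$.

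\begin{theorem}[Kato]\label{thm:kato}
There are classes $z_n\in\bH^1_n$ such that, for every character $\alpha$ of $G_n$:
\begin{enumerate}
\item[(i)] The image of $z_n$ in $\rH^1(\Q,V\otimes\alpha)$ lies in $\rH^1_f(\Q,V\otimes\alpha)$ if and only if $L(E,\alpha,1)=0$.
\item[(ii)] The module $\bH^1_{n,\alpha}$ is free of rank one, and $\bH^2_{n,\alpha}$ and $\bH^1_{n,\alpha}/\Lambda_\alpha z_n$ are torsion.
\item[(iii)] The fractional ideal $\mathfrak u_\alpha=\ch(\bH^1_{n,\alpha}/\Lambda_\alpha z_n)\cdot\ch(\bH^2_{n,\alpha})^{-1}$ does not depend on the multiple $n$ of the conductor of $\alpha$, and $Q\mathfrak u_\alpha\subset\Lambda_\alpha$.
\end{enumerate}
Moreover, \eqref{eq:kato} holds if and only if $\mathfrak u_1$ is prime to $\mathfrak P$.
\end{theorem}

\begin{proof}
We explain how to extract this from \cite{Kato}. Take the classes (8.1.3) of that paper with $c=d=C$, for an element of $\mathrm{SL}_2(\Z)$ whose modular symbol has non-zero even part (Theorem~13.6). Multiply them by a fixed power of $p$ so that they have coefficients in $T$, and corestrict to obtain $z_n$. By Theorems~6.6 and~9.7, the dual exponential of $z_n$ at a finite order character $\alpha$ of $\Gamma\times G_n$ is a fixed non-zero multiple of
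\[
(C-\alpha(C)^{-1})^2L_{S_n}(E,\alpha,1),
\]
where the Euler factors in $S_n$ are omitted. These factors do not vanish at $s=1$, the kernel of the dual exponential is $\rH^1_f$, and $\rH^1(\Q_v,V\otimes\alpha)=0$ for $v\neq p$. This gives (i).

The representation $V\otimes\alpha$ is attached to a newform of weight two. Its first Iwasawa cohomology is free of rank one and its second is torsion (Theorem~12.4). Compare dual exponentials at the finite order characters of $\Gamma$, almost all of which are non-zero by \cite{Roh}. We find that $z_n$ is the zeta element of this newform (Theorem~12.5(1)) multiplied by a non-zero constant, by the factor involving $C$, and by the Euler factors at the primes of $S_n\setminus\{p\}$. By the localization sequence, $\ch(\bH^2_{n,\alpha})$ differs from the characteristic ideal of Kato's second cohomology group by the same Euler factors. So $\mathfrak u_\alpha$ is the corresponding ratio for the newform, times the factor involving $C$, which is prime to $\mathfrak P$.

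By Theorem~12.5(3), the denominator of that ratio divides the characteristic ideal of the second local Iwasawa cohomology at $p$. The latter vanishes unless $E$ has potentially multiplicative reduction at $p$. In that case it has rank at most one over $\Q_p(\alpha)$ and is killed by $Q$, by local duality and Tate's uniformization.
\end{proof}

\subsection{A recurrent set of characters}

\begin{theorem}\label{thm:an}
Assume \eqref{eq:kato}. There is a recurrent set $\cU\subset\cX$ containing $0$ such that, for $\chi\in\cU$,
\[
\rH^1_f(\Q,V_\chi)=0\quad\Longrightarrow\quad L(E,\chi,1)\neq0.
\]
\end{theorem}

\begin{proof}
The complex $\mathrm R\Gamma(G_{S_n},T\otimes\Lambda_n)$ is perfect over the local ring $\Lambda_n$, and its formation commutes with base change. Its reduction modulo the maximal ideal has cohomology only in degrees $1$ and $2$, and Euler characteristic $-1$. It is therefore represented by a map $\Lambda_n^{k+1}\to\Lambda_n^k$ in these degrees. The vector of signed maximal minors of this map is a class $b_n\in\bH^1_n$.

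The module $\bH^2_n$ is finitely generated over $\Z_p$. Indeed, by Nakayama's lemma and d\'evissage, it is enough that $\rH^2(G_{S_n},M\otimes\Lambda)$ be finite for each one-dimensional constituent $M$ of $E[p]$. This follows from the theorem of Ferrero--Washington \cite{FW} for the abelian field $\Q(M,\mu_p)$, because only finitely many primes of its cyclotomic $\Z_p$-extension lie over $S_n$. So the differential becomes surjective over $\Lambda_{(p)}[G_n]$, and $b_n$ is a basis of its kernel there. Hence
\[
Qz_n=u_nb_n\qquad\text{with }u_n\in\Lambda_{(p)}[G_n].
\]
Over $\Lambda_\alpha$ the class $b_n$ generates $\ch(\bH^2_{n,\alpha})\bH^1_{n,\alpha}$, so the image of $u_n$ generates the integral ideal $Q\mathfrak u_\alpha$. Since $\Lambda_n[1/p]$ is a product of rings $\Lambda_\alpha$, we get
\[
u_n\in\Lambda_{(p)}[G_n]\cap\Lambda[1/p][G_n]=\Lambda_n.
\]

Let $\cU$ be the set of $\chi\in\cX$ for which $\mathfrak u_{\zeta^\chi}$ is prime to $\mathfrak P$. It contains $0$ by \eqref{eq:kato}. Let $\bar u_n\in\Z_p[G_n]$ be the reduction of $u_n$ modulo $\mathfrak P$. If $\chi$ factors through $G_n$, then $\chi\in\cU$ if and only if $\zeta^\chi(\bar u_n)\neq0$.

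We claim that the valuation of $\zeta^\chi(\bar u_n)$ does not depend on $n$. For $\ell\nmid n$ put $P_\ell=1-a_\ell\ell^{-1}\sigma_\ell+\ell^{-1}\sigma_\ell^2\in\Lambda_n$, where $\sigma_\ell$ is the arithmetic Frobenius. This is not a zero divisor. Under $\Lambda_{n\ell}\to\Lambda_n$ the class $z_{n\ell}$ maps to $P_\ell z_n$ \cite[Prop.~8.12]{Kato}. On the other hand, the cone of
\[
\mathrm R\Gamma(G_{S_n},T\otimes\Lambda_n)\longrightarrow\mathrm R\Gamma(G_{S_{n\ell}},T\otimes\Lambda_n)
\]
is given by the endomorphism $1-\sigma_\ell$ of $T(-1)\otimes\Lambda_n$, placed in degrees $1$ and $2$, and this endomorphism has determinant $P_\ell$. Now $b_n$ is the image of a basis of the inverse determinant of the first complex. So $b_{n\ell}$ maps to a unit times $P_\ell b_n$, and $u_{n\ell}$ maps to a unit times $u_n$. This proves the claim.

Let $\chi\in\cU$, and suppose that $\chi+\xi_I\notin\cU$ for all non-empty $I\subset\{1,\dots,k\}$. Choose $n$ so that all these characters factor through $G_n$. By Lemma~\ref{lem:diff}, $(1-\zeta)^k$ divides $\zeta^\chi(\bar u_n)$. By the claim this bounds $k$, so $\cU$ is recurrent.

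Finally, let $\chi\in\cU$ satisfy $\rH^1_f(\Q,V_\chi)=0$. The Tate dual $V_{-\chi}$ is conjugate to $V_\chi$ over $\Q_p$, so its Selmer group vanishes too. All the groups $\rH^2(\Q_v,V_\chi)$ are zero, so Poitou--Tate duality gives $\rH^2(G_{S_n},V_\chi)=0$. Hence $b_n$ has non-zero image in $\rH^1(G_{S_n},V_\chi)$, and so does $z_n$. This image is not in $\rH^1_f$, and Theorem~\ref{thm:kato}(i) applies.
\end{proof}

\section{Algebraic side}\label{sec:alg}

In this section and the next, $\cU\subset\cX$ is an arbitrary recurrent set containing $0$. Put $\cO=\Z_p[\zeta]$ and $\varpi=(\zeta-\zeta^{-1})/2$. Then $p\in\varpi^2\cO$ and $\zeta\equiv1+\varpi\pmod{\varpi^2}$. The involution $x\mapsto\bar x$ of $\cO$ with $\bar\zeta=\zeta^{-1}$ sends $\varpi$ to $-\varpi$.

\subsection{Lattices}\label{subsec:lattices}

Take a basis $e_1,e_2$ of $T_pE$ consisting of eigenvectors for a complex conjugation, and let $(\rho_{ik})$ be the matrix of the Galois action. A stable line in $E[p]$ is one of the two eigenlines, and $V$ is irreducible. So the ideals generated by the values of $\rho_{12}$ and of $\rho_{21}$ have product $p^s\Z_p$ with $1\leqslant s<\infty$. The reductions $\phi,\psi$ of $\rho_{11},\rho_{22}$ are distinct characters with $\phi\psi=\omega$. We order the basis so that $\psi\neq1$, and rescale $e_2$ in $V$ so that the values of $\rho_{12}$ generate $\Z_p$. Put
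\[
A=\F_p(\phi),\qquad B=\F_p(\psi).
\]
Either $(A,B)=(\F_p,\mu_p)$, or the four modules $A,B,\F_p,\mu_p$ are pairwise non-isomorphic. The lattice $\Z_pe_1+\Z_pp^se_2$ has $B$ as the only stable line in its reduction, so it can serve as $T$ in \S\ref{sec:an}.

Let $F_0\supset\Q(\mu_p)$ be the field cut out by $\phi$ and $\psi$. The reductions of $\rho_{12}$ and $p^{-s}\rho_{21}$ restrict to homomorphisms $\beta,\beta':G_{F_0}\to\F_p$, which transform under conjugation by $\phi/\psi$ and $\psi/\phi$ respectively. They are non-zero, since the corresponding extensions are non-split and $p\nmid[F_0:\Q]$. Let $F/F_0$ be the extension that they cut out. It is unramified outside $S$.

Put $J=s(p-1)$, an even number. The lattices
\[
T_j=\cO e_1+\cO\varpi^je_2\qquad(0\leqslant j\leqslant J)
\]
are Galois stable. Write $W_j=T_j/\varpi T_j$, and write $T_{j,\chi}$ for $T_j$ viewed in $V_\chi$. For $0<j<J$ we have $W_j=A\oplus B$, and $G_{F_0}$ acts on $T_j/\varpi^2T_j$ by
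\begin{equation}\label{eq:nu}
1+\varpi\nu,\qquad\nu=\begin{pmatrix}0&\nu_{AB}\\ \nu_{BA}&0\end{pmatrix}.
\end{equation}
Here $\nu_{AB}=\beta$ if $j=1$, $\nu_{BA}$ is a non-zero multiple of $\beta'$ if $j=J-1$, and these entries are zero otherwise.

\subsection{Local conditions}

Let $T'\subset T''$ be stable lattices in $V_\chi$. We give $T''/T'$ the Bloch--Kato local conditions \cite{BK}. The condition at $v$ is the image of $\rH^1_f(\Q_v,T'')$; by the long exact sequences it is also the preimage of $\rH^1_f(\Q_v,V_\chi/T')$. It depends only on $\chi|_{G_{\Q_v}}$, and it is the unramified condition outside $S\cup\supp\chi$.

Denote by $\cL_{j,v}$ the condition for $W_j$. For $0\leqslant j<J$, denote by $\cA_{j,v}$ the condition for $A=T_{j+1}/\varpi T_j$. For $0<j<J$ the two descriptions give
\begin{equation}\label{eq:edges}
\cL_{j,v}\cap\rH^1(\Q_v,A)=\cA_{j,v},\qquad\mathrm{pr}_A(\cL_{j,v})=\cA_{j-1,v}.
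\end{equation}

Scale the Weil pairing $e$ so that $e(e_1,e_2)$ generates $\Z_p(1)$. The form $\varpi^{-j}e(x,\bar y)$ on $T_{j,\chi}$ is perfect and Galois equivariant. It reduces to a pairing $W_j\times W_j\to\mu_p$ that is alternating for even $j$ and symmetric for odd $j$. By \cite[Prop.~3.8]{BK}, $\cL_{j,v}$ is its own orthogonal complement. For $0<j<J$ the local pairing is, up to a non-zero scalar,
\begin{equation}\label{eq:form}
\bigl\langle(a,b),(a',b')\bigr\rangle_v=\langle a,b'\rangle_v+(-1)^j\langle a',b\rangle_v,
\end{equation}
where on the right we use the Tate pairing attached to $A\times B\to\mu_p$.

\begin{lemma}\label{lem:local}
Let $\ell\in\supp\chi$ split completely in $F_0$, with Frobenius $\sigma_\ell$.
\begin{enumerate}
\item[(i)] For $0<j<J$, $\cL_{j,\ell}$ consists of the homomorphisms $g\mapsto(\chi(g)+\nu(g))w$ with $w\in W_j$. In particular it contains no non-zero unramified class.
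\item[(ii)] For $0\leqslant j<J$, $\dim\cA_{j,\ell}-1=\dim W_{j+1}^{\sigma_\ell}-\dim W_j^{\sigma_\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inertia acts through $\zeta^\chi$, so $\rH^0(\Q_\ell,V_\chi/T_j)=W_j^{\sigma_\ell}$, and $\rH^1(\Q_\ell,V_\chi)=0$. Thus $\cL_{j,\ell}$ is the image of this $\rH^0$ under the connecting map for multiplication by $\varpi$. Now (i) follows from \eqref{eq:nu}. Part (ii) follows in the same way from the sequence $0\to A\to V_\chi/\varpi T_j\to V_\chi/T_{j+1}\to0$.
\end{proof}

Define
\[
\Delta_j(\chi)=\sum_{v\leqslant\infty}\bigl(\dim\cA_{j,v}-\dim\rH^0(\Q_v,A)\bigr)\qquad(0\leqslant j<J).
\]
Suppose that $\chi$ is locally trivial on $S$ and ramified only at primes split in $F_0$. By Lemma~\ref{lem:local}(ii),
\begin{equation}\label{eq:Delta}
\Delta_j(\chi)-\Delta_j(0)=
\begin{cases}
\#\{\ell\in\supp\chi:\beta(\sigma_\ell)\neq0\}&\text{if }j=0,\\
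-\#\{\ell\in\supp\chi:\beta'(\sigma_\ell)\neq0\}&\text{if }j=J-1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Choice of the lattice}

\begin{lemma}\label{lem:base}
There is $\chi_0\in\cU$, with support as large as we please, such that:
\begin{itemize}
\item $\chi_0$ is locally trivial on $S$ and ramified only at primes split in $F_0$;
\item every element of $\Gal(F/F_0)$ is the Frobenius of a place of $F$ above $\supp\chi_0$;
\item $\Delta_0(\chi_0)\geqslant3$ and $\Delta_{J-1}(\chi_0)\leqslant-3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma\in\Gal(F/F_0)$. The characters in $\cX$ ramified only at primes with Frobenius conjugate to $\sigma$ form an infinite-dimensional space. Those that are locally trivial on $S$ form a subspace of finite codimension. Hence for any $R$ there are $\xi_1,\xi_2,\dots$ with disjoint supports, each satisfying the first condition and ramified at $R$ or more primes with Frobenius conjugate to $\sigma$, for every $\sigma$. Some $\xi_I$ with $I\neq\emptyset$ lies in $\cU$. By \eqref{eq:Delta} it has the required properties if $R$ is large.
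\end{proof}

Fix such a $\chi_0$. Let $\cV$ be the set of $\chi\in\cU$ such that $\chi-\chi_0$ is locally trivial on $S\cup\supp\chi_0$ and ramified only at primes split completely in $F$. By \eqref{eq:Delta}, the numbers $\Delta_i=\Delta_i(\chi)$ do not depend on $\chi\in\cV$. \emph{From now on $j$ is the least index with $\Delta_j\leqslant0$.} Then
\begin{equation}\label{eq:j}
0<j<J,\qquad\Delta_{j-1}\geqslant0\geqslant\Delta_j.
\end{equation}
We drop $j$ from the notation $T_{j,\chi}$, $W_j$, $\cL_{j,v}$.

\subsection{Selmer groups}

Let $Z(\chi)\subset\rH^1(\Q,A)\oplus\rH^1(\Q,B)$ be the Selmer group defined by the $\cL_v$. We write its elements as $c=(c_A,c_B)$. If $\phi=1$, then $e_1$ is invariant modulo $\varpi$, and $g\mapsto\varpi^{-1}(g-1)e_1$ is a torsion class in $\rH^1(\Q,T_\chi)$. Its reduction is a class $\delta\in Z(\chi)$, whose restriction to $G_{F_0}$ is $(\chi,\nu_{BA})$. If $\phi\neq1$, put $\delta=0$. For $\chi\neq0$ define
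\[
r(\chi)=\dim Z(\chi)/\F_p\delta.
\]
The group $\rH^1_f(\Q,T_\chi)$ is saturated in $\rH^1(\Q,T_\chi)$, and its torsion submodule is $\rH^0(\Q,V_\chi/T_\chi)$. So there is an injection
\begin{equation}\label{eq:inj}
\rH^1_f(\Q,T_\chi)/\varpi\hookrightarrow Z(\chi)\quad\text{with cokernel of dimension }r(\chi)-\dim\rH^1_f(\Q,V_\chi).
\end{equation}

Let $\chi\in\cV$, and let $F_\chi$ be the compositum of $F$ and the field cut out by $\chi$. For $M\in\{A,B\}$ put
\[
D_M=\ker\bigl(\rH^1(\Q,M)\to\rH^1(F_\chi,M)\bigr).
\]
These are the classes that our auxiliary primes will not detect. If $M=\F_p$, then $D_M=\F_p\chi$. Otherwise $D_M$ is the space of equivariant homomorphisms $\Gal(F/F_0)\to M$. It then has dimension at most $2$, its elements are unramified outside $S$, and by Lemma~\ref{lem:base} none of its non-zero elements is locally trivial on $\supp\chi_0$. In all cases $\delta\in D_A\oplus D_B$.

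Put $Z_M(\chi)=Z(\chi)\cap\rH^1(\Q,M)$. We say that $\chi$ is \emph{$M$-pure} if $Z(\chi)=Z_M(\chi)+\F_p\delta$, and \emph{mixed} if it is neither $A$-pure nor $B$-pure.

\begin{lemma}\label{lem:pure}
Let $\chi\in\cV$ and $\{M,M'\}=\{A,B\}$.
\begin{enumerate}
\item[(i)] If $c\in Z(\chi)$ and $c_{M'}\in D_{M'}$, then $c\in Z_M(\chi)+\F_p\delta$.
\item[(ii)] $Z(\chi)\cap(D_A\oplus D_B)=\F_p\delta$.
\item[(iii)] Suppose that $\chi$ is $M$-pure and $r(\chi)>0$. Then $Z_M(\chi)\not\subset D_M$, and the dual Selmer group $Z_M^*\subset\rH^1(\Q,M')$ of $Z_M(\chi)$ is not contained in $D_{M'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M'=\F_p$, subtract a multiple of $\delta$. Otherwise $c_{M'}$ is unramified at each $\ell\in\supp\chi_0$. In the notation of Lemma~\ref{lem:local}(i), this gives $w_{M'}=0$ and $c_{M'}(\sigma_\ell)=\nu_{M'M}(\sigma_\ell)w_M$. The $\sigma_\ell$ exhaust $\Gal(F/F_0)$, so $c_{M'}$ vanishes on the kernel of $\nu_{M'M}$ and is a multiple of $\nu_{M'M}$. If it is non-zero, comparing the actions of conjugation shows that $M$ is trivial. Then $M=A$, and again we subtract a multiple of $\delta$.

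(ii) By (i) we may assume that $c=(0,c_B)$ with $c_B\in D_B$. Then $c$ is unramified on $\supp\chi_0$, hence locally trivial there by Lemma~\ref{lem:local}(i), hence zero.

(iii) The first assertion follows from (ii). Since $\cL_v$ is self-orthogonal, $Z_M^*$ is defined by the conditions $\mathrm{pr}_{M'}(\cL_v)$. Write $h^0(M)=\dim M^{G_\Q}$. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} and \eqref{eq:edges} give
\[
\dim Z_M^*-h^0(M')=\dim Z_M(\chi)-h^0(M)+\Delta,
\]
where $\Delta=-\Delta_j$ if $M=A$ and $\Delta=\Delta_{j-1}$ if $M=B$. By \eqref{eq:j}, $\Delta\geqslant0$.

If $\nu_{M'M}\neq0$, then $\Delta\geqslant3$ by Lemma~\ref{lem:base}. Hence $\dim Z_M^*\geqslant3>\dim D_{M'}$.

Suppose that $\nu_{M'M}=0$. If $M$ is trivial, then $\delta\in Z_M(\chi)$. So in every case $\dim Z_M(\chi)>h^0(M)$, and therefore $\dim Z_M^*>h^0(M')$. This suffices if $M'$ is trivial. If it is not, the condition defining $Z_M^*$ at $\ell\in\supp\chi_0$ is $\chi\otimes M'$, which contains no non-zero unramified class. Hence $Z_M^*\cap D_{M'}=0$.
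\end{proof}

\section{A descent argument}\label{sec:descent}

\subsection{Statement and set-up}

In this section we prove the following result.

\begin{theorem}\label{thm:alg}
Every recurrent set $\cU\subset\cX$ containing $0$ contains infinitely many $\chi$ with $\rH^1_f(\Q,V_\chi)=0$.
\end{theorem}

Since $\supp\chi_0$ can be taken arbitrarily large, it is enough to find one such $\chi$ in $\cV$.

Let $\chi\in\cV$. For $M\in\{A,B\}$ and a finite set $\Sigma\supset S\cup\supp\chi$, consider
\[
\loc:H_M=\rH^1(G_\Sigma,M)\longrightarrow\cH_M=\bigoplus_{v\in\Sigma}\rH^1(\Q_v,M).
\]
By the \v Cebotarev theorem we may enlarge $\Sigma$ so that both maps are injective, and we regard them as inclusions. By Poitou--Tate duality, $H_A$ and $H_B$ are orthogonal complements under $\langle\ ,\ \rangle=\sum_{v\in\Sigma}\langle\ ,\ \rangle_v$. With $\cL=\bigoplus_{v\in\Sigma}\cL_v$ we have $Z(\chi)=\cL\cap(H_A\oplus H_B)$.

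A \emph{modification} of $\chi$ is a character $\chi'\in\cX$ such that $\chi'-\chi$ is locally trivial on $\Sigma$ and ramified only at primes split in $F$. If it lies in $\cU$, then it lies in $\cV$. Let $H_M(\chi')$ be the group of classes in $\rH^1(G_{\Sigma\cup\supp\chi'},M)$ that lie in $\chi'\otimes M$ at every $\ell\in\supp\chi'\setminus\Sigma$. By Lemma~\ref{lem:local}(i), $Z(\chi')$ consists of the $c\in H_A(\chi')\oplus H_B(\chi')$ with $\loc c\in\cL$. The vector $\loc\delta$ is the same for $\chi'$ as for $\chi$.

\begin{lemma}\label{lem:dual}
Suppose that $\loc$ maps $H_B(\chi')$ isomorphically onto a subspace $H'$ with $\dim H'=\dim H_B$. Then it maps $H_A(\chi')$ isomorphically onto $H'^\perp$, and $Z(\chi')$ isomorphically onto $\cL\cap(H'^\perp\oplus H')$.
\end{lemma}

\begin{proof}
At each new prime, the lines $\chi'\otimes A$ and $\chi'\otimes B$ are orthogonal complements. So the image of $H_A(\chi')$ is $H'^\perp$ by Poitou--Tate duality, and the kernel is the dual Selmer group of $H_B(\chi')$. The new primes contribute zero to the Greenberg--Wiles formula. Hence this kernel has the same dimension as for $\chi$, namely zero.
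\end{proof}

\subsection{The \v Cebotarev argument}

Choose bases of $A$ and $B$ that pair to $\zeta$, taking $1$ and $\zeta$ if $(A,B)=(\F_p,\mu_p)$. Using these and the basis $\zeta$ of $\mu_p$, we regard a class with coefficients in $A$, $B$, $\F_p$ or $\mu_p$ as a homomorphism $G_{F_0}\to\F_p$.

\begin{lemma}\label{lem:cheb}
Let $F'\supset F_0$ be a finite Galois extension of $\Q$, and $\Sigma'\supset S$ a finite set. For each isomorphism class $M$ among $A,B,\F_p,\mu_p$, let $f_M$ be a linear form on $\rH^1(G_{\Sigma'},M)$ that vanishes on the classes which become trivial over $F'$. Then there is $\sigma\in G_{F'}$ with $h(\sigma)=f_M(h)$ for all $M$ and $h$.
\end{lemma}

\begin{proof}
Evaluation maps $G_{F'}$ to the product of the spaces of such forms, and it maps onto each factor. The image is stable under conjugation, which acts on the factors through distinct characters. So the image is the whole product.
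\end{proof}

For a prime $\ell\nmid CNp$ split in $F$, and a chosen place above it, let $\sigma_\ell$ be a Frobenius element fixing $\ell^{1/p}$. Let $\tau_\ell$ be an inertia element multiplying $\ell^{1/p}$ by $\zeta$. With a suitable sign convention for local invariants, the tame symbol formula reads
\begin{equation}\label{eq:tame}
\langle a,b\rangle_\ell=a(\tau_\ell)b(\sigma_\ell)-a(\sigma_\ell)b(\tau_\ell),
\end{equation}
both for the pair $(A,B)$ and for $(\F_p,\mu_p)$. Let $\chi_\ell\in\cX$ be the character of conductor $\ell$ with $\chi_\ell(\tau_\ell)=1$; it satisfies $\chi_\ell(\sigma_\ell)=0$. Write $[q]\in\rH^1(\Q,\mu_p)$ for the Kummer class of $q$. By reciprocity,
\begin{equation}\label{eq:rec}
\chi_\ell(\mathrm{Frob}_q)=\pm[q](\sigma_\ell)\qquad(q\neq\ell\text{ prime}),
\end{equation}
with a sign independent of $\ell$.

\begin{prop}\label{prop:seq}
Let $g\in G_{F_\chi}$, and let $y\in\cH_B$ satisfy $\langle a,y\rangle=a(g)$ for all $a\in H_A$. If $\phi=1$, assume that $y$ is represented by local units. Then there are characters $\xi_i\in\cX$ with disjoint supports, classes $y_i\in\rH^1(\Q,B)$ with $\loc y_i=y$, and scalars $t_i\in\F_p^\times$, for $i\geqslant1$, with the following property. For every finite $I\neq\emptyset$ with least element $i$, the character $\chi+\xi_I$ is a modification of $\chi$, and
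\begin{equation}\label{eq:first}
H_B(\chi+\xi_I)=\{h+t_ih(g)y_i:h\in H_B\}.
\end{equation}
If $\phi=1$, we may take all the $t_i$ equal to $1$, or all equal to $-1$.
\end{prop}

\begin{proof}
We first make a remark. Let $\Sigma'\supset\Sigma$ be finite and $u\in\cH_B$. Suppose that $\ell\notin\Sigma'$ splits in $F$ and satisfies
\begin{equation}\label{eq:fA}
a(\sigma_\ell)=\langle\loc a,u\rangle\qquad\text{for all }a\in\rH^1(G_{\Sigma'},A).
\end{equation}
By \eqref{eq:tame} and Poitou--Tate duality, there is then a class $y_\ell\in\rH^1(G_{\Sigma'\cup\{\ell\}},B)$, locally trivial on $\Sigma'\setminus\Sigma$, with $\loc y_\ell=u$ and $y_\ell(\tau_\ell)=1$.

We construct the $\xi_i$ inductively from such primes. Let $Y_i$ be the span of the $y_\ell$ for $\ell\in\supp\xi_i$, and put $\Sigma_i=\Sigma\cup\bigcup_{k<i}\supp\xi_k$. We shall have $y_i\in Y_i$ and the following properties.
\begin{enumerate}
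\item[(a)] $\xi_i$ is locally trivial on $\Sigma$ and on $\supp\xi_k$ for $k\neq i$.
\item[(b)] $Y_i$ is locally trivial on $\supp\xi_k$ for $k<i$.
\item[(c)] For $h\in H_B$ and $y'\in Y_i$, the class $h+y'$ lies in $(\chi+\xi_i)\otimes B$ at all primes of $\supp\xi_i$ if and only if $y'=t_ih(g)y_i$.
\item[(d)] The classes $h+t_ih(g)y_i$ are locally trivial on $\supp\xi_k$ for $k>i$.
\end{enumerate}

These imply \eqref{eq:first}. The inclusion $\supset$ follows from (a), (c) and (d). Conversely, write an element of the left side as $h+\sum_{k\in I}y'_k$ with $h\in H_B$ and $y'_k\in Y_k$. By (a), (b) and (c), $y_i'=t_ih(g)y_i$. Subtracting an element of the right side, we may assume that $h=0$ and $y'_i=0$. The same reasoning then shows, in increasing order of $k$, that every $y'_k$ is zero.

At stage $i$ we have $\rH^1(G_{\Sigma_i},B)=H_B\oplus\bigoplus_{k<i}Y_k$. Choose a linear form $f_B$ on this space with
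\[
f_B(h)=h(g)\quad(h\in H_B),\qquad f_B(y_k)=-t_k^{-1}\quad(k<i).
\]
The Frobenius elements of the primes in $\supp\xi_i$ will induce $f_B$, which gives (d). Property (b) holds by the remark.

\emph{Case $\phi\neq1$.} By Lemma~\ref{lem:cheb} and the \v Cebotarev theorem, there is a prime $\ell$ split in $F$ such that:
\begin{itemize}
\item $\sigma_\ell$ induces $f_B$;
\item \eqref{eq:fA} holds with $\Sigma'=\Sigma_i$ and $u=y$;
\item $\chi(\sigma_\ell)=1$, and $\xi_k(\sigma_\ell)=0$ for $k<i$;
\item $\sigma_\ell$ kills $\rH^1(G_{\Sigma_i},\mu_p)$.
\end{itemize}
The lemma applies because the first two forms are evaluation at $g\in G_F$ on $H_B$ and $H_A$, and because $\rH^1(F/\Q,\F_p)=0$. Choose $\varepsilon\in\{\pm1\}$ different from $y_\ell(\sigma_\ell)$, and put
\[
\xi_i=\varepsilon\chi_\ell,\qquad y_i=y_\ell,\qquad t_i=(\varepsilon-y_\ell(\sigma_\ell))^{-1}.
\]
Property (a) follows from the last two conditions and \eqref{eq:rec}. The local condition at $\ell$ on a class $b$ is $b(\sigma_\ell)=\varepsilon b(\tau_\ell)$, which gives (c).

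\emph{Case $\phi=1$.} Fix $\varepsilon\in\{\pm1\}$. Since $\chi$ is ramified on $\Sigma$, we can fix $u^-\in\cH_B$, represented by local units, with $\langle\chi,u^-\rangle=1$. Put $u^+=u^-+y$. Then $\langle\chi,u^+\rangle=1$, because $\chi(g)=0$.

By Lemma~\ref{lem:cheb}, choose $\ell^+$ split in $F$ that induces $f_B$ and satisfies \eqref{eq:fA} with $\Sigma'=\Sigma_i$ and $u=u^+$. Then choose $\ell^-$ split in $F$ that induces $f_B$, kills $[\ell^+]$, and satisfies \eqref{eq:fA} with $\Sigma'=\Sigma_i\cup\{\ell^+\}$ and $u=u^-$. Comparing valuations shows that $y_{\ell^\pm}=[\ell^\pm]$. Put
\[
\xi_i=\varepsilon(\chi_{\ell^+}-\chi_{\ell^-}),\qquad y_i=[\ell^+]-[\ell^-],\qquad t_i=\varepsilon.
\]
Both primes induce $f_B$, so $\xi_i$ is locally trivial on $\Sigma_i$ by \eqref{eq:rec}. Unramified characters pair trivially with units, so by \eqref{eq:fA} the character $\chi_\ell$ of each auxiliary prime is trivial at all later auxiliary primes. This gives (a).

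Also $\chi_{\ell^-}(\sigma_{\ell^+})=0$ by \eqref{eq:rec}. So $\chi+\xi_i$ takes the value $1$ at $\sigma_{\ell^\pm}$ and $\pm\varepsilon$ at $\tau_{\ell^\pm}$, and the local conditions are $b(\sigma_{\ell^\pm})=\pm\varepsilon b(\tau_{\ell^\pm})$. The classes $[\ell^+]$ and $[\ell^-]$ vanish at both Frobenius elements, and (c) follows.
\end{proof}

\subsection{The first descent}

Let $g\in G_{F_\chi}$ be such that evaluation at $g$ is non-zero on both $H_A$ and $H_B$, and let $H_M^-\subset H_M$ be its kernel. Put
\[
H_A^+=(H_B^-)^\perp,\qquad H_B^+=(H_A^-)^\perp,\qquad P_M=H_M^+/H_M^-.
\]
The planes $P_A$ and $P_B$ are dual to each other. Let $\cG$ be the image of $\cL\cap(H_A^+\oplus H_B^+)$ in $P_A\oplus P_B$. It is totally isotropic for \eqref{eq:form}, so $\dim\cG\leqslant2$.

For a line $\lambda\subset P_B$, let $Z(\lambda)$ be the intersection of $\cL$ with the preimage of $\lambda^\perp\oplus\lambda$. Then
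\[
\dim Z(\lambda)=\dim\bigl(\cL\cap(H_A^-\oplus H_B^-)\bigr)+n(\lambda),\qquad n(\lambda)=\dim\cG\cap(\lambda^\perp\oplus\lambda).
\]
For $\lambda_0=H_B/H_B^-$ we have $Z(\lambda_0)=Z(\chi)$. Distinct planes $\lambda^\perp\oplus\lambda$ meet trivially, so
\begin{equation}\label{eq:two}
n(\lambda)+n(\lambda_0)\leqslant2\qquad(\lambda\neq\lambda_0).
\end{equation}

\begin{lemma}\label{lem:move}
For any line $\lambda_1\neq\lambda_0$ there are a modification $\chi'\in\cV$ and a line $\lambda\neq\lambda_0,\lambda_1$ such that $\loc$ maps $Z(\chi')$ isomorphically onto $Z(\lambda)$. Thus $r(\chi')-r(\chi)=n(\lambda)-n(\lambda_0)$.
\end{lemma}

\begin{proof}
The $y\in\cH_B$ that represent evaluation at $g$ on $H_A$ form a non-trivial coset of $H_B$ in $H_B^+$. Take $h_0\in H_B$ with $h_0(g)=1$. Then $\loc$ maps \eqref{eq:first} isomorphically onto the preimage of the line spanned by $h_0+t_iy$, and this line is not $\lambda_0$.

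If $\phi\neq1$, choose $y$ spanning $\lambda_1$; then the line is not $\lambda_1$ either. If $\phi=1$, the coset contains a vector $y$ of local units, since $H_B$ is generated by the primes in $\Sigma$. At least one of $h_0\pm y$ does not span $\lambda_1$, and we choose the sign of the $t_i$ accordingly. In both cases some $\chi+\xi_I$ lies in $\cU$ by recurrence, and Lemma~\ref{lem:dual} applies to it.
\end{proof}

\begin{prop}\label{prop:first}
Let $r$ be the minimum of $r(\chi)$ over $\cV$. If $r>0$, then $r=1$, the index $j$ is even, and the minimum is attained at a mixed character.
\end{prop}

\begin{proof}
Let $\chi$ attain the minimum $r>0$. We first show that $\chi$ may be taken mixed. Suppose that it is $A$-pure; the other case is symmetric. By Lemmas~\ref{lem:pure}(iii) and~\ref{lem:cheb}, there are $a\in Z_A(\chi)$, $b\in Z_A^*$ and $g\in G_{F_\chi}$ with $a(g)\neq0$ and $b(g)\neq0$. The image of $a$ spans $\lambda_0^\perp$ and the image of $b$ spans $\lambda_0$. Since $\delta$ vanishes at $g$, we have $n(\lambda_0)=1$.

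Take $\chi'$ and $\lambda$ as in Lemma~\ref{lem:move}. By \eqref{eq:two} and minimality, $n(\lambda)=1$ and $r(\chi')=r$. Every $c\in Z(\lambda)$ is orthogonal to $(a,0)\in\cL$, so the image of $c_B$ lies in $\lambda\cap\lambda_0=0$. If moreover $c_B=0$, then $c_A$ is orthogonal to $b$, so its image lies in $\lambda^\perp\cap\lambda_0^\perp=0$. Therefore $Z_A(\chi')$, $Z_B(\chi')$ and $\delta$ all map to zero in $P_A\oplus P_B$. Since $n(\lambda)=1$, the character $\chi'$ is mixed.

Now let $\chi$ be mixed. By Lemma~\ref{lem:pure}(i) and (ii), $Z(\chi)/\F_p\delta$ embeds in $H_A/D_A\oplus H_B/D_B$, and both projections are non-zero. Suppose that $r\geqslant2$. There are then linear forms on the two summands whose restrictions to $Z(\chi)$ are independent. By Lemma~\ref{lem:cheb} they are given by evaluation at one $g\in G_{F_\chi}$. For this $g$ we have $n(\lambda_0)=2$, so $n(\lambda)=0$ for all other $\lambda$. Lemma~\ref{lem:move} now contradicts minimality. Hence $r=1$.

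Finally, suppose that $j$ is odd. Choose $g$ so that the image of $Z(\chi)$ in $P_A\oplus P_B$ is spanned by a vector $w_0=(a_0,b_0)$ with $a_0\neq0$ and $b_0\neq0$. By Lemma~\ref{lem:move} and minimality, there are two distinct lines $\lambda_1,\lambda_2\neq\lambda_0$ and non-zero vectors $w_i=(a_i,b_i)\in\cG\cap(\lambda_i^\perp\oplus\lambda_i)$. As $\dim\cG\leqslant2$, we may scale so that $w_2=w_0+w_1$. The three relations $\langle a_i,b_i\rangle=0$ give
\[
\langle a_0,b_1\rangle+\langle a_1,b_0\rangle=0.
\]
Since $j$ is odd, the isotropy of $\cG$ gives $\langle a_0,b_1\rangle-\langle a_1,b_0\rangle=0$. So both terms vanish. Then $b_1\in\lambda_0\cap\lambda_1=0$, and likewise $a_1=0$, a contradiction.
\end{proof}

\subsection{The second descent}

In this subsection $j$ is even. Then $2\leqslant j\leqslant J-2$, so for every modification $\chi'$ the module $T_{\chi'}/\varpi^2$ is $W\otimes\F_p[\varpi]/(\varpi^2)$ twisted by $1+\varpi\chi'$. If $c$ is a cocycle and $c_1$ a cochain with values in $W$, then $c+\varpi c_1$ is a cocycle exactly when $dc_1=-\chi'\cup c$.

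Let $\Sigma'=\Sigma\cup\supp\chi'$. By the choice of $\Sigma$ and Poitou--Tate duality, a class in $\rH^2(G_{\Sigma'},W)$ that is locally trivial on $\Sigma'$ is zero. The same holds for $\rH^2(G_{\Sigma'},\mu_p)$, by class field theory.

Let $c$ be a cocycle representing a class in $Z(\chi')$. For each $v\in\Sigma'$ choose a local cochain $c_v$ such that $c+\varpi c_v$ is a cocycle satisfying the local condition for $T_{\chi'}/\varpi^2$. In particular $\chi'\cup c$ is locally trivial, so there is a cochain $c_1$ on $G_{\Sigma'}$ with $dc_1=-\chi'\cup c$. Put
\[
\Omega(\chi',c)=\sum_{v\in\Sigma'}\langle c_1-c_v,c\rangle_v\in\F_p.
\]
This is a value of the Cassels--Tate pairing. It is independent of $c_1$ by reciprocity. It is independent of $c_v$ because two choices differ by an element of $\cL_v$. Changing $c$ by a coboundary changes $c_1$ and $c_v$ by the same cochain. If $c$ is in the image of \eqref{eq:inj}, we may take $c_v=c_1$ for all $v$, and so $\Omega(\chi',c)=0$.

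Since the $\cL_v$ are isotropic, there is a cochain $\eta:G_{\Sigma'}\to\mu_p$ with $d\eta=c\cup c$.

\begin{lemma}\label{lem:Omega}
Let $\xi\in\cX$ be locally trivial on $\Sigma'$, and ramified only at primes split in $F$ at which $c$ is locally trivial. Then $c\in Z(\chi'+\xi)$, and
\[
\Omega(\chi'+\xi,c)=\Omega(\chi',c)+\sum_{\ell\in\supp\xi}\xi(\tau_\ell)\eta(\sigma_\ell).
\]
\end{lemma}

\begin{proof}
The first assertion is clear. The class $\xi\cup c$ is locally trivial on $\Sigma''=\Sigma'\cup\supp\xi$, so $dc_2=-\xi\cup c$ for a cochain $c_2$ on $G_{\Sigma''}$. Compute $\Omega(\chi'+\xi,c)$ using $c_1+c_2$ and the same $c_v$ for $v\in\Sigma'$. The primes of $\supp\xi$ contribute nothing, so the two values of $\Omega$ differ by $\sum_{v\in\Sigma'}\langle c_2,c\rangle_v$.

The cochain $c_2\cup c-\xi\cup\eta$ is a $2$-cocycle with values in $\mu_p$. Its invariant at $v\in\Sigma'$ is $\langle c_2,c\rangle_v$. At $\ell\in\supp\xi$ the cochain $\eta$ is an unramified homomorphism, and the invariant is $-\xi(\tau_\ell)\eta(\sigma_\ell)$ by \eqref{eq:tame}. The invariants sum to zero.
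\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

If $r(\chi)=0$ for some $\chi\in\cV$, we conclude by \eqref{eq:inj}. Otherwise, by Proposition~\ref{prop:first}, $j$ is even and there is a mixed $\chi\in\cV$ with $r(\chi)=1$. Let $(a,b)$ generate $Z(\chi)$ modulo $\delta$. Then $a\notin D_A$ and $b\notin D_B$.

By Lemma~\ref{lem:cheb}, choose $g\in G_{F_\chi}$ that kills $H_A$ and has $b(g)=1$. We run the construction of Proposition~\ref{prop:seq} with $y=0$. If $\phi=1$, then $u^+=u^-$ and $\delta=(\chi,0)$; we subtract a multiple of $\delta$ so that $\langle a,u^\pm\rangle=0$. By \eqref{eq:fA}, in both cases $a$ is locally trivial at every auxiliary prime. Put
\[
c_i=(a,b+t_iy_i)\in Z(\chi+\xi_i),\qquad\Omega_i=\Omega(\chi+\xi_i,c_i),
\]
and choose $\eta_i$ on $G_{\Sigma\cup\supp\xi_i}$ with $d\eta_i=c_i\cup c_i$.

Let $I$ have least element $i$. Since $y=0$, \eqref{eq:first} and Lemma~\ref{lem:dual} give $r(\chi+\xi_I)=1$. Properties (a) and (d) and Lemma~\ref{lem:Omega} give
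\begin{equation}\label{eq:sum}
\Omega(\chi+\xi_I,c_i)=\Omega_i+\sum_{k\in I,\ k>i}\Omega_{ik},\qquad\Omega_{ik}=\sum_{\ell\in\supp\xi_k}\xi_k(\tau_\ell)\eta_i(\sigma_\ell).
\end{equation}

We claim that when a prime $\ell$ is chosen at stage $k$, the values $\eta_i(\sigma_\ell)$ for $i<k$ can be prescribed freely, in addition to the conditions already imposed. Write $(\ ,\ )$ for the alternating pairing on $W$. On $G_F$ we have
\[
\eta_i(g_1g_2)=\eta_i(g_1)+\eta_i(g_2)-(c_i(g_1),c_i(g_2)),\qquad\text{so}\qquad\eta_i([g_1,g_2])=-2(c_i(g_1),c_i(g_2)).
\]
Take $g_1\in G_F$ with $a(g_1)\neq0$, and let $g_2$ be an inertia element at a prime of $\supp\xi_i$ with $y_i(g_2)=1$. Then $c_i(g_2)=(0,t_i)$, and $c_{i'}(g_2)=0$ for $i'\neq i$. Multiplying an element of $G_F$ by $[g_1,g_2]$ therefore changes $\eta_i$ by a fixed non-zero amount and leaves the other $\eta_{i'}$ unchanged. It also leaves unchanged every homomorphism $G_F\to\F_p$. The claim now follows from the \v Cebotarev theorem.

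We can thus decide, for each pair $i<k$, whether $\Omega_{ik}$ is zero. Take $\Omega_{ik}\neq0$ if $i$ is odd, $k=i+1$ and $\Omega_i=0$, and take $\Omega_{ik}=0$ in all other cases. Apply recurrence to $\chi$ and the sequence $\xi_1+\xi_2,\ \xi_3+\xi_4,\dots$. We obtain $\chi'=\chi+\xi_I\in\cV$, where the least element $i$ of $I$ is odd and $i+1\in I$. By \eqref{eq:sum},
\[
\Omega(\chi',c_i)=\Omega_i+\Omega_{i,i+1}\neq0.
\]
So \eqref{eq:inj} is not surjective for $\chi'$. Since $r(\chi')=1$, this means that $\rH^1_f(\Q,V_{\chi'})=0$. \qed

\section{Proof of Theorem~\ref{thm:B}, Corollary~\ref{cor:C} and Theorem~\ref{thm:D}}\label{sec:proofs}

\subsection{Preliminaries}

We return to multiplicative notation. Let $\cN_d$ be the set of even primitive Dirichlet characters $\alpha$ of order $d$, with square-free conductor prime to $N$, such that $L(E,\alpha,1)\neq0$.

For square-free $n$ prime to $N$, let $\theta_n\in\Z[(\Z/n\Z)^\times]$ be the even Mazur--Tate element of $E$, multiplied by a common denominator of the modular symbols. We use two facts from \cite[\S1]{MT}. First, if $\alpha$ is even and primitive modulo $n$, then $\alpha(\theta_n)\neq0$ if and only if $L(E,\alpha,1)\neq0$. Second, for any even $\alpha$ modulo $n$ and any prime $\ell\nmid nN$,
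\begin{equation}\label{eq:MT}
\alpha(\theta_{n\ell})=(a_\ell-\alpha(\ell)-\alpha(\ell)^{-1})\,\alpha(\theta_n).
\end{equation}

Parts (i) and (ii) of the next result are due to Kriz--Nordentoft \cite{KN}; we include the short proofs. Part (iii) does not require the primes \eqref{eq:orderly}.

\begin{prop}\label{prop:orders}
Let $E/\Q$ be any elliptic curve, $p$ an odd prime, and $m\geqslant1$.
\begin{enumerate}
\item[(i)] If $L(E,1)\neq0$ and $E[p]$ is irreducible, then $\cN_p$ is infinite.
\item[(ii)] If $\cN_e$ is infinite and $q\nmid e$ is prime, then $\cN_{eq^m}$ is infinite.
\item[(iii)] If $\cN_p$ is infinite, then so is $\cN_{p^m}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), put $q=p$, $m=1$ and $\alpha_0=1$. For (ii), take $\alpha_0\in\cN_e$ ramified at some prime not dividing $2q$. Let $n_0$ be the conductor of $\alpha_0$. In both cases there are infinitely many primes $\ell\equiv1\pmod{2q^m}$ for which $a_\ell-\alpha_0(\ell)-\alpha_0(\ell)^{-1}$ is a $q$-adic unit. In case (i), $G_{\Q(\mu_p)}$ would otherwise act unipotently on $E[p]$, which would make $E[p]$ reducible. In case (ii), take $\ell$ split in $\Q(E[q],\mu_{2q^m})$ with $\alpha_0(\ell)\neq1$.

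Choose large primes $\ell_1,\dots,\ell_k$ of this kind, and even characters $\alpha_i$ of conductor $\ell_i$ and order $q^m$. Put $n=n_0\ell_1\cdots\ell_k$. By \eqref{eq:MT}, the $q$-adic valuation of $\alpha_0(\theta_n)$ is finite and independent of $k$. For large $k$, Lemma~\ref{lem:diff} gives $I\neq\emptyset$ with $(\alpha_0\alpha_I)(\theta_n)\neq0$. This proves (i) and (ii).

For (iii), suppose that $m\geqslant2$ and that $\cN_{p^m}$ is finite. Take $\alpha_0\in\cN_p$, of conductor $n_0$, and integers $k\geqslant1$ and $R\geqslant m$. Choose large primes $\ell_1,\dots,\ell_k$ split in $\Q(E[p^R])$ with $\alpha_0(\ell_i)\neq1$, and characters $\alpha_i$ of conductor $\ell_i$ and order $p$. Then choose large primes $\ell_1',\dots,\ell_k'$ split in the same field with
\[
\alpha_0(\ell_i')=\zeta,\qquad\alpha_i(\ell_i')=\zeta^{-1},\qquad\alpha_{i'}(\ell_i')=1\quad(i'\neq0,i).
\]
These choices are possible because the fields involved are ramified at disjoint sets of primes.

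Put $n=n_0\prod_i\ell_i\ell_i'$, and let $G\simeq(\Z/p^m\Z)^{2k}$ be the maximal quotient of exponent $p^m$ of $(\Z/(n/n_0)\Z)^\times$. Let $\theta\in\cO[G]$ be the image of $\theta_n$ obtained by applying $\alpha_0$ to the factor $(\Z/n_0\Z)^\times$. Since $\cN_{p^m}$ is finite and the primes are large, $\theta$ is killed by all characters of $G$ of order $p^m$. So $\theta$ is invariant under $p^{m-1}G$, a subgroup of $pG$ of order $p^{2k}$. Its image in $\cO[G/pG]$ is therefore divisible by $p^{2k}$. By Lemma~\ref{lem:diff},
\[
\ord_p\sum_{I\subset\{1,\dots,k\}}(-1)^{|I|}(\alpha_0\alpha_I)(\theta_n)\geqslant2k+\frac{k}{p-1}.
\]

If $i\in I$, then $(\alpha_0\alpha_I)(\ell_i')=1$. By \eqref{eq:MT} the term indexed by $I$ is then divisible by $a_{\ell_i'}-2$, hence by $p^R$. In the term with $I=\emptyset$, each of the $2k$ factors from \eqref{eq:MT} has valuation $2/(p-1)\leqslant1$. So that term has valuation at most $2k+\ord_p\alpha_0(\theta_{n_0})$. Taking $k$ large, and then $R$ large, gives a contradiction.
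\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:alg} to the set $\cU$ of Theorem~\ref{thm:an}. This shows that $\cN_p$ is infinite. By Proposition~\ref{prop:orders}(iii), followed by (ii) for each other prime dividing $d$, the set $\cN_d$ is infinite for every multiple $d$ of $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We check \eqref{eq:kato}. Suppose that Kato's class has non-zero image in $\rH^1(\Q,V)$. Then $(\bH^1/\mathbf Z)_{\mathfrak P}=0$, and so $\bH^2_{\mathfrak P}=0$ by Theorem~\ref{thm:kato}(iii). In case (i) the image is non-zero by Theorem~\ref{thm:kato}(i). In case (ii) it is non-zero by \cite[Thm.~A]{BDV}. That theorem identifies its $p$-adic logarithm, for semistable reduction at $p$ and analytic rank one, with a non-zero multiple of the square of the logarithm of a point of infinite order.

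In case (iii), $p$ is a prime of ordinary reduction. Mazur's main conjecture holds for $E$ at $p$ by \cite{CGS} when the characters of $E[p]^{ss}$ differ from $1$ and $\omega$ on a decomposition group at $p$. It holds at every odd Eisenstein prime of good reduction by \cite[Thm.~3.0.10]{KY}. It implies \eqref{eq:kato} by \cite[\S17.13]{Kato}.

For the last assertion, the non-trivial characters of a cyclic field of degree $p$ are Galois conjugate, so their twisted $L$-values vanish simultaneously. When they are non-zero, the rank does not grow, by \cite[Cor.~14.3]{Kato}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $p$ be an odd prime dividing $d$. If $E[p]$ is reducible, apply Corollary~\ref{cor:C}(i). If it is irreducible, apply Proposition~\ref{prop:orders}.
\end{proof}

\end{document}
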